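# CLOSED-FORM SOLUTIONS OF THE DISORDER PROBLEM FOR LÉVY PROCESSES

Claude

*Autonomous unpublished manuscript*

The triplet of an observed Lévy process changes at a hidden exponential time, and the change is to be detected with the least Bayes risk. We find the value function and the equation for the optimal boundary in closed form whenever the jumps of the log-likelihood ratio in one direction have a rational Laplace transform. The jumps in the other direction and the Gaussian part are arbitrary. This covers all pairs of ordered Lévy measures and all compound Poisson processes with exponential jumps. For every other pair of locally equivalent Lévy laws, the solution is a limit of these formulas, with an error bound that is uniform in the prior and in the cost of delay. The proof reduces the problem to a hypergeometric equation by means of a random change of scale.

**1. Introduction.** A Lévy process $X$ is watched continuously, and at an unobservable time $\theta$ its triplet is replaced by another one. The time $\theta$ vanishes with probability $\pi$ and is otherwise exponential with rate $\lambda$. A premature alarm costs one unit, and a late one costs $c$ per unit of delay. It is classical that the alarm should be raised when the posterior probability of a change reaches some level $B_*$. The difficulty is to find this level and the minimal risk.

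Shiryaev obtained both in closed form for a Wiener process (see [18], Chapter IV). Peskir and Shiryaev [16] solved the Poisson case through a differential-difference equation. Gapeev [10], Theorem 4.1, found closed forms when the Lévy measures before and after the change are $\nu_i(dx)=e^{-\lambda_i x}dx$, $x>0$, so that the intensity is tied to the mean jump. He also showed that $B_*=\lambda/(\lambda+c)$ for pure-jump models with $\nu_1\ge\nu_0$ and large $c$. Dayanik and Sezer [9] solved the general compound Poisson problem by successive approximations, and Dayanik, Poor and Sezer [8] added a Wiener component. Buonaguidi and Muliere [6] treated the negative binomial process, and Krawiec, Palmowski and Płociniczak [11] used Frobenius series for a jump diffusion with exponential jumps. Buonaguidi [5] approximated models with completely monotone jumps by hyperexponential ones. For models of infinite activity we know of no earlier closed form for $B_*$ outside the range where $B_*=\lambda/(\lambda+c)$.

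Our aim is to extend the explicit solution of [10] to a class that is dense among all Lévy models. The answer is expressed through one random variable $R$, whose moments are explicit products. For example, if $\nu_1\le\nu_0$, then $b_*=B_*/(1-B_*)$ solves

$$\mathsf E\int_0^{b_*}\frac{1+y}{\lambda+yR}\,dy=\frac1c,\qquad \mathsf ER^k=\frac{\psi(1)\cdots\psi(k)}{k!},$$

where $\psi$ is the exponent (2.2). In the general rational case the left-hand side becomes a ratio of two Wronskians. When neither direction is rational, we obtain the solution only as a limit and do not claim a finite formula.

Several tools are borrowed. The variable $R$ is due to Bertoin and Yor [4]. Its use together with the Wiener–Hopf factorization to intertwine generators follows Patie and Savov [15]. Rational Wiener–Hopf factors were studied by Lewis and Mordecki [13], and their link with hypergeometric functions appears in Kuznetsov [12]. The reflected process in Section 3 is an instance of Siegmund duality [1, 19].

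Section 2 states the problem. Section 3 reduces it, for all Lévy models, to the computation of a mean passage time. Section 4 contains the main theorem. Section 5 specializes it to ordered Lévy measures and gives examples, and Section 6 treats arbitrary Lévy processes.

**2. Formulation of the Bayesian problem.** Let $X$ take values in a Euclidean space and be a Lévy process under each of the measures $\mathsf P^\infty$ and $\mathsf P^0$, with Lévy measures $\nu_0$ and $\nu_1$, respectively. Under $\mathsf P^s$ we have $\theta=s$, and the increments of $X$ follow $\mathsf P^\infty$ before $s$ and $\mathsf P^0$ afterwards. Put $\mathsf P_\pi=\pi\mathsf P^0+(1-\pi)\int_0^\infty\lambda e^{-\lambda s}\mathsf P^s ds$. For $\lambda,c>0$ we seek

$$V(\pi)=\inf_\tau\{\mathsf P_\pi[\tau<\theta]+c\,\mathsf E_\pi(\tau-\theta)^+\},\tag{2.1}$$

where $\tau$ runs through the stopping times of the right-continuous filtration $(\mathcal F_t)$ of $X$.

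Our standing assumption is that $\mathsf P^0$ and $\mathsf P^\infty$ are equivalent on each $\mathcal F_t$. Let $L_t=d\mathsf P^0/d\mathsf P^\infty$ on $\mathcal F_t$, let $Y=d\nu_1/d\nu_0$, and put $\xi_t=\lambda t+\log L_t$. By [17], Theorems 33.1 and 33.2, $\xi$ is a Lévy process under both measures. Denote its Gaussian coefficient by $\sigma^2$. Under $\mathsf P^0$ its Lévy measure $\Pi$ is the image of $\nu_1$ under $\log Y$, restricted to $\mathbb R\setminus\{0\}$. For $-1\le\operatorname{Re}s\le0$,

$$\psi(s):=\log\mathsf E^0e^{s\xi_1}=\lambda s+\frac{\sigma^2}{2}s(s+1)+\int\big(e^{sz}-1-s(1-e^{-z})\big)\Pi(dz).\tag{2.2}$$

We have $\psi(-1)=-\lambda$. Thus $e^{\lambda t-\xi_t}$ is a positive $\mathsf P^0$-martingale, and $\xi_t\to\infty$ under $\mathsf P^0$. Every $\sigma\ge0$ and every Lévy measure with $\int_{z<-1}e^{-z}\Pi(dz)<\infty$ can occur, as one sees by taking $X=\xi$.

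With $x=\pi/(1-\pi)$, the posterior odds of a change are

$$\Phi^x_t=e^{\xi_t}(x+\lambda A_t),\qquad A_t=\int_0^te^{-\xi_u}du .$$

Conditioning on $\theta$ gives

$$\mathsf P_\pi[\tau<\theta]=(1-\pi)\mathsf E^\infty e^{-\lambda\tau},\qquad \mathsf P_\pi[\theta\le t<\tau]=(1-\pi)\mathsf E^\infty[e^{-\lambda t}\Phi^x_t;\,t<\tau].$$

Hence, as in [2] and [8], $V(\pi)=(1-\pi)(1-v(x))$ for $\pi<1$, where

$$v(x)=\sup_\tau\mathsf E^\infty\!\int_0^\tau e^{-\lambda t}(\lambda-c\Phi^x_t)\,dt=\sup_\tau\mathsf E^0\Big[\lambda A_\tau-c\int_0^\tau(x+\lambda A_t)\,dt\Big].\tag{2.3}$$

**3. Preliminary results.** For $b>0$ let $\tau_b^x=\inf\{t\ge0:\Phi_t^x\ge b\}$, and define

$$w_b(x)=\mathsf E^0\tau^x_b,\qquad U_b(x)=\int_x^\infty w_b(y)\,dy,\qquad C(b)=w_b(0+)+U_b(0).\tag{3.1}$$

The function $w_b$ is nonincreasing, positive on $[0,b)$ and zero on $[b,\infty)$. It is also bounded. Indeed, $\Phi^x_t\ge\Phi^0_t$, and $\Phi_t^0$ has the law of $\lambda\int_0^te^{\xi_u}du$, which tends to infinity. The Markov property then gives geometric tails for $\tau_b^x$, uniformly in $x$.

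LEMMA 3.1. *The function $C$ is strictly increasing, and the equation*

$$C(b_*)=1/c\tag{3.2}$$

*has exactly one root. The time $\tau^x_{b_*}$ is optimal in* (2.1), *and*

$$B_*=\frac{b_*}{1+b_*},\qquad V(\pi)=(1-\pi)\Big[1-c\,U_{b_*}\Big(\frac{\pi}{1-\pi}\Big)\Big].\tag{3.3}$$

PROOF. The gain process in the last expression of (2.3) is continuous and tends to $-\infty$. It is bounded above by $\lambda A_\infty$, which has mean one. By monotone convergence the supremum may be taken over bounded stopping times. Thus $v$ is a supremum of nonincreasing affine functions, and $0\le v\le1$. It follows that $v$ is convex, nonincreasing and continuous on $[0,\infty)$. A short deterministic time shows that $v(0)>0$.

The first entrance of $\Phi^x$ into $\{v=0\}$ is optimal (see [18], Chapter III). To recall why, note that the smallest optimal times for finite horizons increase to a limit not exceeding this entrance time. By Fatou's lemma the limit is optimal and finite, and so $v(\Phi^x)$ vanishes at that time. Therefore $\{v=0\}=[b_*,\infty)$ with $0<b_*<\infty$.

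Write $w=w_{b_*}$. Using the time $\tau^x_{b_*}$ at another initial point $y$ gives $v(y)\ge v(x)-c(y-x)w(x)$. Hence $v'=-cw$ almost everywhere, and $v=cU_{b_*}$.

Now let $T=t\wedge\tau^0_{b_*}$. The strong Markov property gives

$$v(0)=\mathsf E^0\Big[\lambda A_T-c\lambda\int_0^TA_u\,du+e^{-\xi_T}v(\Phi^0_T)\Big].$$

Write $v(y)=v(0)-cy\bar w(y)$, where $\bar w(y)$ is the average of $w$ over $(0,y)$. Since $e^{-\xi_t}+\lambda A_t$ is a martingale, we obtain

$$\mathsf E^0\big[A_T\big(1-v(0)-c\bar w(\Phi^0_T)\big)\big]=c\,\mathsf E^0\int_0^TA_u\,du=O(t^2).$$

As $t\downarrow0$, the ratio $A_T/t$ tends to one almost surely, and also in $L^1$ because $\mathsf E^0A_T\le t$. Consequently $v(0)+cw(0+)=1$, which is (3.2). Finally, if $b<b'$, then $w_b\le w_{b'}$ with strict inequality on $[b,b')$, so $C(b)<C(b')$. $\square$

We also need a dual description of $C$ and $U_b$. For $0<x\le b$ put

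$$J_t=\sup_{r\le t}\Big(x-\lambda\int_0^re^{\xi_u}du-be^{\xi_r}\Big)^+,\qquad Z^x_t=e^{-\xi_t}\Big(x-\lambda\int_0^te^{\xi_u}du-J_t\Big).\tag{3.4}$$

Then $Z^x\le Z^b\le b$, the process $J$ grows only when $Z^x=b$, and $Z^x_t=\min(Z^x_{t-}e^{-\Delta\xi_t},b)$. A jump cannot change the sign of $Z^x$. Hence $Z^x$ is positive until the time $\zeta^x$ at which it hits zero, and negative afterwards.

LEMMA 3.2. *We have $\mathsf E^0\zeta^x<\infty$. If $m_b(s)=\mathsf E^0\int_0^{\zeta^b}(Z^b_t)^s dt$, then for $x>0$ and $\beta>1$*

$$C(b)=m_b(0)+m_b(1),\qquad U_b(x)=\frac1{2\pi i}\int_{\beta-i\infty}^{\beta+i\infty}\frac{x^{1-s}m_b(s)}{s(s-1)}\,ds,\tag{3.5}$$

*and the integral converges absolutely.*

PROOF. Let $I_t=\inf_{r\le t}(be^{-\xi_r}-\lambda A_r)$. Then $\{x<I_t\}\subset\{\tau_b^x>t\}\subset\{x\le I_t\}$. On the other hand,

$$Z^b_t=\inf_{r\le t}\Big(be^{-(\xi_t-\xi_r)}-\lambda\int_r^te^{-(\xi_t-\xi_u)}du\Big).$$

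Reversing the increments of $\xi$ on $[0,t]$ shows that $Z^b_t$ has the law of $I_t$. Thus $w_b(x)=\mathsf E^0\int_0^\infty 1\{Z^b_t>x\}dt$ for all but countably many $x>0$. It follows that $\mathsf E^0\zeta^x\le\mathsf E^0\zeta^b=w_b(0+)$ and that $U_b(x)=\mathsf E^0\int_0^{\zeta^b}(Z^b_t-x)^+dt$. It remains to insert the Mellin representation of $(y-x)^+$. $\square$

**4. Solution of the Bayesian problem when the jumps in one direction are rational.** Fix $\varepsilon\in\{1,-1\}$, and let $\Pi_\varepsilon$ be the Lévy measure of $\varepsilon\xi$ under $\mathsf P^0$. In this section we assume that $\Pi_\varepsilon(0,\infty)<\infty$ and that

$$\int_0^\infty e^{sz}\Pi_\varepsilon(dz)\ \text{ is rational, with reduced denominator }\ Q(s)=\prod_{j=1}^n(\eta_j-s).\tag{4.1}$$

The case $n=0$, $Q=1$, means that $\varepsilon\xi$ has no upward jumps. Nothing is assumed about $\sigma$ or about the downward jumps of $\varepsilon\xi$.

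Put $\gamma=(1-\varepsilon)/2$. The transform in (4.1) is bounded for $\operatorname{Re}s\le\gamma$, so $\operatorname{Re}\eta_j>\gamma$. Let $\mathcal E$ be the space of exponential polynomials on $(0,\infty)$ whose transforms are $Q_1/Q$ with $\deg Q_1<n$. The measure $\Pi_\varepsilon$ has a density $\varpi\in\mathcal E$ on $(0,\infty)$. Its translates $\varpi(\cdot+y)$ lie in $\mathcal E$ and decay exponentially as $y\to\infty$.

The exponent $\chi(s)=\psi(\varepsilon s)$ extends meromorphically to $\operatorname{Re}s>0$. Set

$$\alpha=\lim_{s\to+\infty}\frac{\chi(s)}s=\begin{cases}\varepsilon\big(\lambda-\int(Y-1)\,d\nu_0\big),&\text{if }\sigma=0\text{ and }\int|Y-1|\,d\nu_0<\infty,\\ +\infty,&\text{otherwise.}\end{cases}$$

Let $\rho_1,\rho_2,\dots$ be the zeros of $\chi$ in $\operatorname{Re}s>0$, counted with multiplicity, together with one zero at the origin when $\varepsilon=1$.

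LEMMA 4.1. *There are $n+1$ numbers $\rho_i$ if $\alpha>0$, and $n$ if $\alpha\le0$. The polynomial $P(s)=\prod_i(\rho_i-s)$ is coprime to $Q$, and*

$$\kappa(s)=-\chi(s)Q(s)/P(s)\tag{4.2}$$

*is a nonzero Bernstein function. Moreover:*

(a) *If $\alpha>0$, then $\kappa(\infty)=\alpha$. If $\alpha\le0$, then $\kappa(s)/s\to|\alpha|$ as $s\to\infty$.*

(b) *If $\varepsilon=1$, then $\kappa(0)>0$.*

(c) *If $\varepsilon=-1$ and $\alpha>0$, then $\omega:=\sum_i\rho_i-\sum_j\eta_j>1$.*

PROOF. The factorization is essentially that of [13]. By the Wiener–Hopf theorem ([3], Chapter VI), $-\chi(s)=\kappa_+(-s)\kappa_-(s)$ on the imaginary axis, where the Bernstein functions $\kappa_\pm$ are the ladder height exponents of $\varepsilon\xi$. Since $\xi_t\to\infty$, we have $\kappa_+(0)=0<\kappa_-(0)$ if $\varepsilon=1$, and $\kappa_+(0)>0$ if $\varepsilon=-1$.

Vigon's identity ([20]; see also the appendix of [15]) states that the tail at $z$ of the Lévy measure $\Pi^+$ of $\kappa_+$ is the integral of $\Pi_\varepsilon(z+y,\infty)$ against the descending renewal measure. This tail therefore belongs to $\mathcal E$, and $\kappa_+(-s)Q(s)$ is a polynomial. Its degree is $n$ or $n+1$, because $\kappa_+$ is positive, nondecreasing and of at most linear growth.

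Since $\Pi^+$ is absolutely continuous, the only zero of this polynomial in $\operatorname{Re}s\le0$ is a simple zero at the origin when $\varepsilon=1$. In $\operatorname{Re}s>0$ the function $\kappa_-$ does not vanish, so the polynomial has the same zeros there as $Q\chi$. None of them is an $\eta_j$, because (4.1) is reduced. After normalization, therefore, $\kappa_+(-s)=P(s)/Q(s)$ and $\kappa_-=\kappa$. This proves (b). Letting $s\to\infty$ in (4.2) gives the count of the zeros and (a).

In case (c) we have $\kappa_+(u)=u+\omega+o(1)$ as $u\to\infty$. So $\kappa_+$ has unit drift and $\omega\ge\kappa_+(0)$. Since $\operatorname{Re}\eta_j>1$ and $\chi(1)=-\lambda$,

$$\kappa_+(0)-1-\int(e^z-1)\Pi^+(dz)=\kappa_+(-1)=\lambda/\kappa(1)>0 .$$

Hence $\omega>1$. $\square$

We use the following known facts ([4] and [15], Section 4). For each nonzero Bernstein function $\kappa$ there is a random variable $R>0$ whose law is determined by

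$$\mathsf ER^k=\kappa(1)\cdots\kappa(k),\qquad k\ge1.\tag{4.3}$$

For $\operatorname{Re}s>0$ the moment $\mathsf ER^{s-1}$ is finite and nonzero, and

$$\mathsf ER^s=\kappa(s)\,\mathsf ER^{s-1}=\lim_{k\to\infty}\kappa(k)^s\prod_{j=1}^k\frac{\kappa(j)}{\kappa(j+s)}.\tag{4.4}$$

If $\kappa(0)>0$, letting $\operatorname{Re}s\downarrow0$ shows that $\mathsf ER^{-1}<\infty$ and that the first equality persists for $\operatorname{Re}s=0$. The symbol $\mathsf E$ without indices always denotes integration over $R$ alone.

Let $D=x\,d/dx$, and define

$$(\Lambda g)(x)=\mathsf E\frac{g(xR)}R,\qquad \mathbb Hg=\varepsilon\lambda\,(Q(D)g)'-P(D)g .\tag{4.5}$$

For a level $b>0$ put

$$d=n+1\ \text{ if }\ \varepsilon\lambda+\alpha b>0,\qquad d=n\ \text{ otherwise.}\tag{4.6}$$

Call a complex function $g\in C^{n+1}(0,\infty)$ *admissible* if, for $k\le n+1$, the function $D^kg$ is $O(x^\gamma)$ at zero and has polynomial growth at infinity. When $\varepsilon=1$ and $\alpha\le0<\lambda+\alpha b$, we allow an extra factor $e^{x/\lambda}$ at infinity. In that case (4.3) and Lemma 4.1(a) give $\mathsf Ee^{tR}<\infty$ for some $t>b/\lambda$. So in all cases $\Lambda g$ is $C^{n+1}$ on a neighborhood of $(0,b]$, and $D^k\Lambda g=\Lambda D^kg$ there.

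The equation $\mathbb Hg=0$ is the generalized hypergeometric equation of order $n+1$. We recall its local theory (see [7], Chapters 4 and 5, and [14], Chapter V).

The origin is a regular singular point with exponents $e\in\{0,\eta_1,\dots,\eta_n\}$. The corresponding solutions are

$$x^e\sum_{k\ge0}\Big(\frac{\varepsilon x}\lambda\Big)^k\prod_{j=1}^k\frac{P(e+j-1)}{(e+j)Q(e+j)},$$

with the usual logarithmic modifications when two exponents differ by an integer.

If $\alpha\le0$, the only other singular point is infinity. On the positive axis there is a basis consisting of $n$ solutions of polynomial growth and one solution asymptotic to a power of $x$ times $e^{\varepsilon x/\lambda}$. The derivatives obey the same growth bounds.

If $\alpha>0$, the other singular points are $-\varepsilon\lambda$ and infinity, and both are regular. For $\varepsilon=-1$ the exponents at $\lambda$ are $0,\dots,n-1$ and $n+\omega$. Near $\lambda$ each solution is an analytic function plus $(x-\lambda)^{n+\omega}$ times another one, with a logarithmic factor if $\omega$ is an integer. Since $\omega>1$, continuation past $\lambda$ through the upper half-plane gives a $C^{n+1}$ solution on $(0,\infty)$.

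The same descriptions apply to $\mathbb Hh=-x^s$, because $(D-s)\mathbb H$ is hypergeometric of the same type, with the extra exponent $s+1$ at the origin. We can therefore choose admissible functions as follows.

- For $\varepsilon=1$, let $g_1,\dots,g_d$ be a basis of all solutions of $\mathbb Hg=0$ if $d=n+1$, and of the solutions of polynomial growth if $d=n$. Let $h_0$ be a solution of $\mathbb Hh_0=-1$ of polynomial growth.
- For $\varepsilon=-1$, let $g_1,\dots,g_n$ be a basis of the solutions with $g(0+)=0$, continued past $\lambda$ as above. If $d=n+1$, add the solution $g_{n+1}$ that vanishes on $(0,\lambda]$ and is asymptotic to $(x-\lambda)^{n+\omega}$ as $x\downarrow\lambda$. For $\operatorname{Re}s>1$, let $h_s$ be any admissible solution of $\mathbb Hh_s=-x^s$. One is obtained by continuing a solution with $h_s(0+)=0$.

These functions depend on $b$ only through $d$. We write $G_i=\Lambda g_i$ and $H_s=\Lambda h_s$.

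The next identity connects them with the passage problem. Let $(\Xi,T)=(\Phi^x,\tau^x_b)$ with $0<x<b$ if $\varepsilon=1$, and let $(\Xi,T)=(Z^x,\zeta^x)$ with $0<x\le b$ if $\varepsilon=-1$.

LEMMA 4.2. *There is a polynomial $r_x$ such that, for every admissible $g$ and $G=\Lambda g$,*

$$(r_x(D)G)(b)-(Q(D)G)(x)=\mathsf E^0\int_0^T\mathsf E\big[(\mathbb Hg)(\Xi_tR)\big]\,dt.\tag{4.7}$$

*If $\varepsilon=1$, then $\deg r_x\le d-1$. If $\varepsilon=-1$, then $\deg r_x\le d$ and $r_x(0)=0$.*

PROOF. We first find such a polynomial for which

$$b^s\frac{r_x(s)}{Q(s)}-x^s=\mathsf E^0\int_0^T\big(\varepsilon\lambda s\,\Xi_t^{s-1}+\chi(s)\,\Xi_t^s\big)dt\qquad(\operatorname{Re}s=\gamma).\tag{4.8}$$

Since $\mathsf E^0T<\infty$, the function $\varpi_x(z)=\mathsf E^0\int_0^T\varpi(z+\log(b/\Xi_t))\,dt$ belongs to $\mathcal E$.

Let $\varepsilon=1$. The variable $\lambda\int_0^\infty dt/\Phi^x_t=\log(1+\lambda A_\infty/x)$ is integrable. By Dynkin's formula, the right-hand side of (4.8) equals $\mathsf E^0\Xi_T^s-x^s$. By the compensation formula,

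$$\mathsf E^0(\Xi_T/b)^s=\mathsf P^0[\Xi_T=b]+\int_0^\infty e^{sz}\varpi_x(z)\,dz .$$

This has the form $r_x(s)/Q(s)$ with $\deg r_x\le n$.

If $d=n$, then $\xi$ has bounded variation, and the drift of $\Xi$ at $y<b$ is $\lambda+\alpha y\le|\alpha|(b-y)$. So $\Xi$ cannot reach $b$ between upward jumps. These jumps have a density, whence $\mathsf P^0[\Xi_T=b]=0$ and $\deg r_x\le n-1$.

Let $\varepsilon=-1$, and put $\ell=\mathsf E^0\int_0^Te^{-\xi_t}dJ_t^c$, where $J^c$ is the continuous part of $J$. Apply Itô's formula to $\Xi^s$, stopped when $\Xi\le1/k$ or at time $k$, and let $k\to\infty$. The functions $\Xi^s$ and $\Xi^{s-1}$ are bounded, and the choice $s=1$ shows that $\ell<\infty$. Taking account of the reflection and of the truncation of jumps at $b$, we get (4.8) with

$$\frac{r_x(s)}{Q(s)}=\frac{\ell s}b+\int_0^\infty(e^{sz}-1)\varpi_x(z)\,dz .$$

Thus $r_x(0)=0$ and $\deg r_x\le n+1$.

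If $d=n$, then $\xi$ has bounded variation, and the continuous part of the process under the supremum in (3.4) has derivative $e^{\xi_r}(\alpha b-\lambda)\le0$. That process increases only at the isolated upward jumps of $-\xi$. Hence $\ell=0$ and $\deg r_x\le n$.

Now multiply (4.8) by $Q(s)\mathsf ER^{s-1}$. By (4.2) and (4.4), the integrand becomes

$$\varepsilon\lambda sQ(s)\,\Xi_t^{s-1}\mathsf ER^{s-1}-P(s)\,\Xi_t^s\,\mathsf ER^s .$$

This proves (4.7) for $g(y)=y^s$ with $\operatorname{Re}s=\gamma$. Mellin inversion and Fubini's theorem extend it to $g\in C_c^\infty(0,\infty)$, and mollification extends it to $C_c^{n+1}(0,\infty)$.

For admissible $g$, apply the identity to $g(y)\vartheta(k^{-1}\log y)$, where $\vartheta$ is a smooth cutoff equal to one near zero. These functions obey the admissibility bounds uniformly in $k$, and their images under $\mathbb H$ are uniformly $O(y^{\gamma-1})$ at zero. Both $\mathsf ER^{\gamma-1}$ and $\mathsf E^0\int_0^T\Xi_t^{\gamma-1}dt$ are finite, so dominated convergence completes the proof. $\square$

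Write $W(f_1,\dots,f_k)$ for the Wronskian of $f_1,\dots,f_k$ evaluated at $b$.

LEMMA 4.3. *If $\varepsilon=1$, then $W(G_1,\dots,G_d)\ne0$. If $\varepsilon=-1$, then $W(1,G_1,\dots,G_d)\ne0$.*

PROOF. Suppose not. Then there is a nontrivial combination $g$ of the $g_i$ such that $G=\Lambda g$ satisfies $D^kG(b)=0$ for $0\le k\le d-1$ if $\varepsilon=1$, and for $1\le k\le d$ if $\varepsilon=-1$. In both cases $(r_x(D)G)(b)=0$. With $f=Q(D)g$, Lemma 4.2 gives $\Lambda f=0$ on $(0,b)$.

Assume that $f$ does not vanish identically near zero. Let $f_0=\sum_jx^{e_j}p_j(\log x)$ be the part of its Frobenius expansion whose exponents have the least real part $e_*$. Either $e_*>0$, or $\varepsilon=1$ and $f_0$ is constant. Then $\Lambda f=\Lambda f_0+O(x^{e_*+\delta})$ as $x\downarrow0$ for some $\delta>0$. The function $\Lambda f_0$ has the same form as $f_0$, with the leading coefficient of $p_j$ multiplied by $\mathsf ER^{e_j-1}\ne0$. It cannot be $O(x^{e_*+\delta})$, which is a contradiction.

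So $Q(D)g=0$ near zero, and $\mathbb Hg=0$ gives $P(D)g=0$ there. As $P$ and $Q$ are coprime, $g$ vanishes near zero. This is possible only if $\varepsilon=-1$, $\alpha b>\lambda$ and $g$ is a nonzero multiple of $g_{n+1}$.

In that case $f$ vanishes on $(0,\lambda]$, has polynomial growth, and is asymptotic to a nonzero multiple of $(x-\lambda)^\omega$ as $x\downarrow\lambda$. For large integers $k$,

$$\int_b^\infty(\Lambda f)(x)\,x^{-k-1}dx=\mathsf ER^{k-1}\int_\lambda^\infty f(y)\,y^{-k-1}dy .$$

Take $k$th roots of absolute values and let $k\to\infty$. The upper limit on the left is at most $1/b$. By (4.3), Lemma 4.1(a) and Watson's lemma, the right-hand side tends to $\alpha/\lambda$. This contradicts $\alpha b>\lambda$. $\square$

We can now state the main result.

THEOREM 4.4. *Assume* (4.1). *Then, for all $\lambda,c>0$, the solution of the Bayesian problem* (2.1) *is given by* (3.2) *and* (3.3), *with the following functions $C$ and $U_b$.*

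(i) *Let $\varepsilon=1$, and write $\widetilde F(x)=Q(0)F(0+)+Q(-1)\int_0^xF(y)dy$. Then*

$$C(b)=\frac{W(\widetilde H_0,\widetilde G_1,\dots,\widetilde G_d)}{W(1,\widetilde G_1,\dots,\widetilde G_d)},\qquad U_b(x)=\int_x^b(Q(D)G)(y)\,dy\quad(x<b).\tag{4.9}$$

*Here $G=H_0-\sum_ik_iG_i$, and $k_i$ is the Wronskian of $G_1,\dots,G_d$ with $G_i$ replaced by $H_0$, divided by $W(G_1,\dots,G_d)$.*

(ii) *Let $\varepsilon=-1$, and write $\iota(x)=x$. Then*

$$C(b)=\frac{Q(0)}{\lambda Q(1)}\,\frac{W(\iota,G_1,\dots,G_d)}{W(1,G_1,\dots,G_d)},\tag{4.10}$$

*and $U_b$ is given by* (3.5) *with*

$$m_b(s)=\frac{Q(0)}{\mathsf ER^s}\,\frac{W(H_s,G_1,\dots,G_d)}{W(1,G_1,\dots,G_d)}.\tag{4.11}$$

*None of the denominators vanishes.*

PROOF. (i) By Lemma 4.3 and Cramer's rule, $G$ and its first $d-1$ derivatives vanish at $b$. Applying (4.7) to $h_0-\sum_ik_ig_i$ gives $w_b=Q(D)G$ on $(0,b)$. We have $D^kG(0+)=0$ for $1\le k\le n$, and $D^kG(b)=0$ for $k<n$. Hence $w_b(0+)=Q(0)G(0+)$, and integration by parts gives $U_b(0)=Q(-1)\int_0^bG(y)dy$.

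Thus $C(b)=\widetilde G(b)$, so $\widetilde G-C(b)$ and its first $d$ derivatives vanish at $b$. Cramer's rule now yields the formula for $C(b)$. Its denominator equals $Q(-1)^dW(G_1,\dots,G_d)$, which is nonzero.

(ii) The functional $\mathcal RF=(r_b(D)F-Q(D)F)(b)$ depends only on $F(b),\dots,F^{(d)}(b)$. We have $\mathcal R1=-Q(0)$, and $\mathcal RG_i=0$ by (4.7). Lemma 4.3 therefore gives

$$\mathcal RF=-Q(0)\,\frac{W(F,G_1,\dots,G_d)}{W(1,G_1,\dots,G_d)} .$$

Taking $g=h_s$ and $x=b$ in (4.7), we find $\mathcal RH_s=-m_b(s)\mathsf ER^s$, which is (4.11).

Next take $g=\iota$. Then $\Lambda\iota=\iota$, and $\kappa(1)P(1)=\lambda Q(1)$ implies that $\mathsf E[(\mathbb H\iota)(yR)]=-\lambda Q(1)(1+y)$. By (3.5) we get $\mathcal R\iota=-\lambda Q(1)C(b)$, which is (4.10).

In both cases Lemma 3.1 completes the proof. $\square$

REMARK 4.5. No fit condition has to be guessed. By (3.3),

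$$V'(B_*-)=-1+\frac{c\,w_{b_*}(b_*-)}{1-B_*},$$

and the same equation (3.2) determines the boundary whether or not the last term vanishes.

**5. Solution of the Bayesian problem for ordered Lévy measures, and examples.** The case $n=0$ of (4.1) means that $\nu_1\le\nu_0$ or $\nu_1\ge\nu_0$. The operator $\mathbb H$ then has order one, and no hypergeometric functions are needed.

THEOREM 5.1. *Let $\sigma\ge0$ be arbitrary. In each case below, let $R$ be defined by* (4.3).

(i) *If $\nu_1\le\nu_0$, take $\kappa(s)=\psi(s)/s$. Then* (3.2) *and* (3.3) *hold with*

$$C(b)=\mathsf E\int_0^b\frac{1+y}{\lambda+yR}\,dy,\qquad U_b(x)=\mathsf E\int_0^b\frac{(y-x)^+}{\lambda+yR}\,dy.\tag{5.1}$$

(ii) *If $\nu_1\ge\nu_0$, then $\alpha=\int(Y-1)d\nu_0-\lambda$ when $\sigma=0$, and $\alpha=\infty$ otherwise. For $\alpha>0$, let $\rho>1$ be the root of $\psi(-\rho)=0$ and take*

$$\kappa(s)=\frac{\psi(-s)}{s-\rho},\qquad h_s(x)=\int_1^\infty\big(\lambda+(x-\lambda)y\big)_+^s\,\frac{dy}{y^{\rho+1}}\quad(1<\operatorname{Re}s<\rho).$$

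*For $\alpha\le0$, take $\kappa(s)=-\psi(-s)$ and $h_s(x)=\lambda^{-1}\int_0^xy^se^{(y-x)/\lambda}dy$.*

*If $c\ge\alpha$, then $b_*=\lambda/c$. If $c<\alpha$, then $b_*>\lambda/c$, and $b_*$ is the only root in $(\lambda/\alpha,\infty)$ of*

$$b-\frac{S(b)}{S'(b)}=\frac\lambda c,\qquad S(b)=\mathsf E\frac{(bR-\lambda)_+^\rho}{R}.\tag{5.2}$$

*In both cases $V$ is given by* (3.3) *and* (3.5) *with*

$$m_{b_*}(s)=\frac{\mathsf E[h_s(b_*R)/R]-(b_*-\lambda/c)\,\mathsf Eh_s'(b_*R)}{\mathsf ER^s}.\tag{5.3}$$

PROOF. (i) Here $\varepsilon=1$, $P(s)=-s$, $d=1$ and $\mathbb Hg=(\lambda+x)g'$. Take $g_1=1$ and $h_0(x)=-\log(1+x/\lambda)$. Theorem 4.4(i) gives

$$w_b(x)=H_0(x)-H_0(b)=\mathsf E\int_x^b\frac{dy}{\lambda+yR},$$

and (5.1) follows from (3.1).

(ii) Here $\varepsilon=-1$. We have $\mathbb Hg=(x-\lambda)g'-\rho g$ if $\alpha>0$, and $\mathbb Hg=-\lambda g'-g$ if $\alpha\le0$. The stated functions $h_s$ are admissible and solve $\mathbb Hh_s=-x^s$. For $\alpha>0$ this follows from one integration by parts in $y$.

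If $\alpha b\le\lambda$, then $d=0$ and (4.10) reads $C(b)=b/\lambda$. If $\alpha b>\lambda$, then $d=1$, $g_1(x)=(x-\lambda)_+^\rho$ and $G_1=S$. In that case (4.10) reads $\lambda C(b)=b-S(b)/S'(b)$, which is less than $b$. Since $C$ is strictly increasing, the assertions about $b_*$ follow. Formula (5.3) is (4.11) at $b=b_*$. $\square$

REMARK 5.2. For $\nu_1\ge\nu_0$ we see that $B_*=\lambda/(\lambda+c)$ if and only if $\sigma=0$ and $\int(Y-1)d\nu_0\le\lambda+c$. Sufficiency is Lemma 3.1 of [10], in the form in which it is applied there. Equation (5.2) covers the whole remaining range.

EXAMPLE 5.3. Theorem 5.1 applies to every exponential tilt of a real Lévy process whose jumps have one sign. For a Poisson process with intensities $\mu_i$,

$$\psi(s)=(\lambda+\mu_0-\mu_1)s+\mu_1\big((\mu_1/\mu_0)^s-1\big).$$

For a gamma process with $\nu_i(dx)=e^{-\lambda_ix}dx/x$,

$$\psi(s)=\big(\lambda-\log(\lambda_0/\lambda_1)\big)s-\log\big(1-s(\lambda_0-\lambda_1)/\lambda_1\big).$$

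For an inverse Gaussian process with $\nu_i(dx)=e^{-\gamma_i^2x/2}(2\pi x^3)^{-1/2}dx$,

$$\psi(s)=(\lambda+\gamma_1-\gamma_0)s+\gamma_1-\sqrt{\gamma_1^2-s(\gamma_0^2-\gamma_1^2)}.$$

This solves Examples 3.2 and 3.3 of [10] for all values of the parameters.

EXAMPLE 5.4. Let $\nu_i(dx)=\mu_i\lambda_ie^{-\lambda_ix}dx$ on $(0,\infty)$, with four free parameters, and let $\sigma\ge0$. With $z_0=\log(\mu_1\lambda_1/(\mu_0\lambda_0))$ we have $\log Y(x)=z_0+(\lambda_0-\lambda_1)x$, and

$$\psi(s)=(\lambda+\mu_0-\mu_1)s+\frac{\sigma^2}2s(s+1)+\mu_1\Big(\frac{\lambda_1e^{sz_0}}{\lambda_1-s(\lambda_0-\lambda_1)}-1\Big).$$

If $z_0(\lambda_0-\lambda_1)\ge0$, the Lévy measures are ordered and Theorem 5.1 applies. Otherwise $\xi$ jumps in both directions. By the lack of memory of the exponential law, (4.1) then holds with

$$\varepsilon=\operatorname{sign}(\lambda_0-\lambda_1),\qquad n=1,\qquad \eta_1=\eta:=\lambda_1/|\lambda_0-\lambda_1| .$$

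The equation $\mathbb Hg=0$ is that of Gauss or Kummer, and the determinants in Theorem 4.4 have order at most three. Thus every model with exponential jumps is solved in closed form.

Theorem 4.1 of [10] concerns the case $z_0=0$, $\sigma=0$. In its part (iii), for instance, $\kappa(s)=\alpha s/(s+\eta)$, so that $R/\alpha$ has the beta law with parameters $1$ and $\eta$. Then $S'(b)$ is proportional to $b^{-\eta}(\alpha b-\lambda)^{1/(\alpha\lambda_1)-1}$.

**6. The Bayesian problem for arbitrary Lévy processes.** We now drop (4.1). The idea of approximating by solvable models is taken from [5], but no monotonicity of the Lévy measure is needed here. Keep $\sigma$ and the restriction of $\Pi$ to $(-\infty,0)$. On $(0,\infty)$ replace $\Pi$ by

$$\Pi_N(dz)=\sum_{k=0}^Na_{N,k}\,\frac{e^{-(k+1)z}(1-e^{-z})^{N-k}}{\mathrm B(k+1,N-k+3)}\,dz,\qquad a_{N,k}=\binom Nk\int_0^\infty e^{-kz}(1-e^{-z})^{N-k+2}\,\Pi(dz),$$

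where $\mathrm B$ is the beta function. The new model satisfies (4.1) with $\varepsilon=1$ and $n\le N+1$. Its value function $V_N$ and boundary $B_N$ are therefore given by (4.9).

THEOREM 6.1. *Let $M=\int_0^\infty(1-e^{-z})^2\Pi(dz)$, which is always finite. There is an absolute constant $K$ such that, for every model of Section 2 and all $N\ge1$,*

$$\sup_{c>0}\ \sup_{0\le\pi\le1}|V_N(\pi)-V(\pi)|\le K\Big(\frac M{\lambda N}\Big)^{1/3}.\tag{6.1}$$

*Moreover, $B_N\to B_*$ for every $c>0$.*

PROOF. Below, $K$ denotes absolute constants. For (6.1) we may assume that $0<M<\lambda N$.

Let $\Gamma$ and $\Gamma_N$ be the images under $u=e^{-z}$ of the measures $(1-e^{-z})^2\Pi(dz)$ and $(1-e^{-z})^2\Pi_N(dz)$ on $(0,\infty)$. The measure $\Gamma_N$ arises from $\Gamma$ by moving each point $u$ to a random point $u'$. One first draws $k$ from the binomial law with parameters $N,u$, and then $u'$ from the beta law with parameters $k+1,N-k+3$. The difference $u'-u$ has mean at most $3/N$ in absolute value, and second moment at most $2u(1-u)/N+12/N^2$.

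Suppose that $|\Theta'|\le1$ and $u(1-u)|\Theta''(u)|\le1$ on $(0,1)$. The first-order Taylor remainder of $\Theta$ from $u$ to $u'$ is at most $2|u'-u|$. By the concavity of $u(1-u)$ it is also at most $(u'-u)^2/(u(1-u))$. Using the first bound when $u(1-u)<1/N$ and the second otherwise, we get

$$\Big|\int\Theta\,d(\Gamma_N-\Gamma)\Big|\le KM/N.\tag{6.2}$$

Next we smooth the function $v=cU_{b_*}$. By (3.2) and the monotonicity of $w_{b_*}$, each of $v$, $-v'$, $-Dv$ and $v-Dv$ takes values in $[0,1]$. For $0<\delta\le1$ put

$$v_\delta(x)=\int_0^1v(xe^{-\delta z})\varphi(z)\,dz,$$

where $\varphi$ is a fixed smooth probability density supported in $(0,1)$. Then $v\le v_\delta\le v+\delta$. Under $\mathsf P^\infty$ the generator of $\Phi$ is

$$\mathbb Lf(x)=\lambda(1+x)f'(x)+\frac{\sigma^2}2x^2f''(x)+\int\big[f(xe^z)-f(x)-x(e^z-1)f'(x)\big]e^{-z}\,\Pi(dz).$$

For $r\ge1$ we have $\Phi^x_t/r=\Phi_t^{x/r}-(1-1/r)\Phi^0_t$, and $\mathsf E^\infty[e^{-\lambda t}\Phi_t^0]\le\lambda t$. Since $|v'|\le1$, the dynamic programming inequality at $x/r$ gives

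$$\mathsf E^\infty\Big[e^{-\lambda t}v(\Phi^x_t/r)+\int_0^te^{-\lambda u}(\lambda-c\Phi^x_u)\,du\Big]\le v(x/r)+\lambda t\log r .$$

Average over $r=e^{\delta z}$ and let $t\downarrow0$. This yields

$$(\mathbb L-\lambda)v_\delta(x)+\lambda-cx\le\lambda\delta\qquad(x>0).\tag{6.3}$$

Let $\mathbb L_N$ be the generator for the model $\Pi_N$. Fix $x>0$ and put $\phi(u)=uv_\delta(x/u)$. Then

$$(\mathbb L_N-\mathbb L)v_\delta(x)=\int\Theta\,d(\Gamma_N-\Gamma),\qquad\Theta(u)=\frac{\phi(u)-\phi(1)+(1-u)\phi'(1)}{(1-u)^2}.$$

Since $\phi'(u)=(v_\delta-Dv_\delta)(x/u)$, both $\phi$ and $\phi'$ take values in $[0,1]$, and

$$|\phi''(u)|\le K/(\delta u),\qquad|\phi'''(u)|\le K/(\delta u)^2 .$$

It follows that $|\Theta'|$ and $u(1-u)|\Theta''|$ are at most $K/\delta^2$. For $u\le1/2$ this is seen by differentiating the quotient. For $u\ge1/2$ we use

$$\Theta'(u)=\int_0^1t(1-t)\phi'''(1-t+tu)\,dt,\qquad(1-u)\Theta''(u)=\int_0^1(2t-3t^2)\phi'''(1-t+tu)\,dt .$$

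By (6.2), inequality (6.3) holds for $\mathbb L_N$ after $KM/(N\delta^2)$ is added to its right-hand side.

Let $v_N$ be the function (2.3) for the model $\Pi_N$. Dynkin's formula and $v_\delta\ge0$ now give

$$v_N\le v+2\delta+\frac{KM}{\lambda N\delta^2}.$$

The same argument applies with the two models exchanged. Choosing $\delta=(M/(\lambda N))^{1/3}$ proves (6.1).

Finally, let $b_N=B_N/(1-B_N)$. Since $v_N(x)\to v(x)>0$ for $x<b_*$, we have $\liminf b_N\ge b_*$. Suppose that $b_N\ge b_*+2h$ for some $h>0$ and infinitely many $N$. Take a smooth function equal to zero on $[0,b_*+h]$ and to one on $[b_*+2h,\infty)$. Its images under the post-change generators are bounded uniformly in $N$, because all the measures $\Gamma_N$ have mass $M$.

By Dynkin's formula, the mean passage times from $b_*+h$ over $b_*+2h$ are bounded below by some $t_0>0$. Hence $v_N(b_*)\ge cht_0$ for these $N$. This contradicts $v_N(b_*)\to v(b_*)=0$, and so $b_N\to b_*$. $\square$
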